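\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Step}{Step}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\kX}{\mathfrak{X}}
\newcommand{\kH}{\mathfrak{H}}
\newcommand{\kV}{\mathfrak{V}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oL}{\overline{L}}
\newcommand{\ev}{\mathrm{ev}}

\title{Tight approximation by gluing along circles}
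\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benoist and Wittenberg that smooth
projective rationally simply connected varieties over the function field of a
complex curve have the tight approximation property. The given holomorphic
section is joined to an algebraic one by rational curves above finitely many
circles, and the pieces are glued by solving a Cousin problem. The argument
only requires an irreducible space of rational curves through two general
points. Together with a theorem of Koll\'ar, it therefore also recovers the
recent extension of the theorem to all rationally connected varieties.
\end{abstract}

\maketitle

\section{Introduction}

Runge's theorem approximates holomorphic functions by rational ones. This
article is about its analogue for sections of a family of algebraic varieties.

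Throughout, $B$ is a connected smooth projective complex curve and $k=\C(B)$.
A \emph{model} of a smooth projective $k$-variety $X$ is a flat morphism
$f:\kX\to B$ with generic fiber $X$, where $\kX$ is smooth and projective
over~$\C$. We identify complex varieties with their spaces of complex points,
and use the classical topology on them unless we say otherwise.

\begin{question}
\label{quest}
Let $u$ be a holomorphic section of $f$ over an open set $\Omega\subset B$. Fix
$b_1,\dots,b_m\in\Omega$ and $r\geq 0$. Is $u$ a limit, uniformly on the compact
subsets of $\Omega$, of algebraic sections of $f$ whose $r$-jets at the $b_j$ are
those of $u$?
\end{question}

One says that $X$ has the \emph{tight approximation property} if the answer is
always positive. The $b_j$ may lie under singular fibers, so this property
implies weak approximation at all places, which Hassett and Tschinkel~\cite{HT}
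conjectured for rationally connected varieties and proved at the places of good
reduction. Benoist and Wittenberg introduced tight approximation in~\cite{BW21}
and established it there for homogeneous spaces of connected linear groups,
among other examples. They later proved the following result
\cite[Theorem~1.4]{BW25}.

\begin{thm}[Benoist, Wittenberg]
\label{thBW}
If $X$ is smooth, projective and rationally simply connected over $k$, then $X$
has the tight approximation property.
\end{thm}

Their proof makes $u$ part of an algebraic multisection by Nash
approximation~\cite{DLS}, passes a comb through this multisection, modifies the
model, and moves $u$ along with a smoothing of the comb in a Hilbert scheme.

A second proof has since become available. Building on a construction of
Gournay~\cite{Gournay}, Du, Guo and Xie \cite[Theorem~1.7]{DGX} treated smooth
families of rationally connected varieties over affine curves. Wu
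\cite[Theorem~1]{Wu} used their method to obtain tight approximation for all
rationally connected varieties, over real as well as complex curves. This method
extends $u$ to a $\mathscr{C}^\infty$ section, prepares a vector bundle with
vanishing $H^1$, inserts rational curves above a fine packing of discs, and
solves a nonlinear $\bar\partial$-equation in a Sobolev space. The introduction
of~\cite{Wu} also reports work on weak approximation by Liu, by Cao and Tian, and
by Starr and Tian, which we know only through that account.

Our purpose is to give a simpler proof of Theorem~\ref{thBW}. It uses only the
following consequence of rational simple connectedness.

\begin{defn}
A \emph{connecting family} on $X$ consists of an integral $k$-variety $H$ and a
morphism $\varphi:H\times\P^1_k\to X$ such that
$(\varphi(\cdot,0),\varphi(\cdot,\infty)):H\to X^2$ is dominant with
geometrically irreducible generic fiber.
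\end{defn}

\begin{thm}
\label{thmain}
A smooth projective $k$-variety that carries a connecting family has the tight
approximation property.
\end{thm}

The only modern result in the proof is the Graber--Harris--Starr
theorem~\cite{GHS}, on which both earlier proofs also depend. We use it once, to
know that $f$ has a section. The analysis is classical function theory on
Riemann surfaces, with supremum norms. No deformation theory of curves is
needed, and the model is never changed.

By work of Koll\'ar~\cite{Kollar} and Koll\'ar--Szab\'o~\cite{KS}, which does
rely on deformation theory, connecting families exist on all smooth projective
rationally connected varieties. We thus also recover the complex case of Wu's
theorem. The proof of Theorem~\ref{thBW} does not depend on this complement.

\begin{cor}
\label{corRC}
If $X$ is smooth, projective and rationally connected over $k$, then $X$ has the
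tight approximation property.
\end{cor}

\bigskip
The idea behind Theorem~\ref{thmain} is as follows. Let $s$ be an algebraic
section of~$f$. Choose $t\in k$ so that $|t|<1$ on the compact set where $u$ is
to be approximated and $|t|>1$ outside~$\Omega$. After a small perturbation,
$S=\{|t|=1\}$ is a finite union of circles, and for each $b\in S$ the curves of
the connecting family that go from $u(b)$ to $s(b)$ form a connected manifold.
As $S$ has real dimension one, such a curve $\Phi_b:\P^1\to f^{-1}(b)$ can be
chosen continuously in $b\in S$, and then holomorphically in $b$ near~$S$. For
large $N$, the holomorphic section
\[
b\longmapsto \Phi_b\big(t(b)^N\big)
\]
is exponentially close to $u$ on one side of $S$ and to $s$ on the other side.
The two discrepancies can be removed by iteration, because the linearized
problem splits into two additive Cousin problems, each on an \emph{open} Riemann
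surface.

Several of these ingredients are borrowed. Joining the local data to a global
section by rational curves is the idea of Hassett and Starr
\cite[Theorem~4.7]{Hassett}, also used in~\cite{BW25}. Substituting a high power
of the base coordinate into a family of curves over a circle is a device from
Poletsky's theory of discs \cite{Poletsky,DDF}. Gluing nearby holomorphic maps
through a Cousin problem with bounds is standard in Oka theory
\cite[Chapter~5]{Forstneric}, and the iteration that we use is that of
Lyusternik and Graves~\cite{Graves}.

\subsection*{Organization of the text}

Section~\ref{secRSC} extracts a connecting family from the definition of
rational simple connectedness. Section~\ref{sechol} contains the analytic tools.
Theorems~\ref{thmain} and~\ref{thBW}, and then Corollary~\ref{corRC}, are proved
in Section~\ref{secproof}.

\section{Reminders on rational simple connectedness}
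\label{secRSC}

Let $X$ be a smooth projective $k$-variety. We write $\oM_{0,2}(X)$ for the
coarse moduli space of two-pointed stable maps of genus $0$ to $X$, and
$\ev:\oM_{0,2}(X)\to X^2$ for the evaluation morphism. The maps with smooth
domain form an open subset~$M_{0,2}(X)$.

Rational simple connectedness is defined in \cite[Definition~2.1]{BW25} by three
conditions. The first one asks for an irreducible component $M$ of
$\oM_{0,2}(X)$ that meets $M_{0,2}(X)$ and dominates $X^2$ with rationally
connected generic fiber. We will not use the other two. Since rationally
connected varieties are geometrically irreducible, the next lemma applies to
every rationally simply connected variety.

\begin{lem}
\label{lemfamily}
Suppose that an irreducible component $M$ of $\oM_{0,2}(X)$ meets $M_{0,2}(X)$
and dominates $X^2$ with geometrically irreducible generic fiber. Then $X$
carries a connecting family.
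\end{lem}

\begin{proof}
Marking $0$ and $\infty$ maps the scheme of nonconstant morphisms $\P^1_k\to X$
onto $M_{0,2}(X)$. Each geometric fiber of this map is an orbit of
$\mathrm{Aut}(\P^1,0,\infty)=\mathbf{G}_m$, and so is irreducible. Let $H$ be the
reduced closure of the fiber over the generic point of~$M$, and let $\varphi$ be
the universal morphism. In the tower $k(X^2)\subset k(M)\subset k(H)$, each field
is algebraically closed in the next. Hence $k(X^2)$ is algebraically closed in
$k(H)$, which means that the generic fiber of $H\to X^2$ is geometrically
irreducible.
\end{proof}

\section{Generalities on holomorphic sections}
\label{sechol}

Fix a model $f:\kX\to B$ of relative dimension $n$. We give $\C^n$ and all finite
products of normed spaces the maximum norm, and denote by $\D\subset\C^n$ the
open unit polydisc. We will use three classical facts.

\begin{enumerate}[(A)]
\item On an open set $U\subsetneq B$, one has $H^1(U,\sO)=0$, every divisor is
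principal, and every holomorphic vector bundle is trivial
\cite[Theorems~26.1, 26.5 and~30.4]{Forster}. In particular, short exact
sequences of holomorphic vector bundles on $U$ split.
\item A function holomorphic near a compact set $K\subsetneq B$ is a uniform
limit on $K$ of rational functions (Runge's theorem on $B$, see
\cite[Theorem~10]{Royden}).
\item If a holomorphic map of manifolds is injective on a compact set $K$ and
locally biholomorphic at each point of $K$, then it is an open embedding on some
neighborhood of $K$. (Otherwise, pairs of distinct points with the same image
would accumulate at a point of $K\times K$, necessarily on the diagonal,
contradicting local injectivity.)
\end{enumerate}

\subsection{Coordinates along a section}

The following lemma is well known.

\begin{lem}
\label{lemchart}
Let $u$ be a holomorphic section of $f$ over an open set $U\subsetneq B$, and let
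$U'$ be a relatively compact open subset of $U$. There is a holomorphic open
embedding $\theta:U'\times\D\to\kX$ over $B$ such that $\theta(b,0)=u(b)$.
\end{lem}

\begin{proof}
As $f\circ u=\mathrm{Id}$, the map $f$ is a submersion at each $u(b)$, even if
$f^{-1}(b)$ is singular elsewhere. Embed $\kX$ in $\P^q$. The point $u(b)$ and the
projective tangent space of $f^{-1}(b)$ at $u(b)$ define holomorphic subbundles
$E'\subset E\subset U\times\C^{q+1}$ of ranks $1$ and $n+1$. By~(A), the bundle
$U\times\C^{q+1}$ has a holomorphic frame whose first vector spans $E'$ and whose
first $n+1$ vectors span~$E$. For $x\in f^{-1}(U)$, let $[y_0:\dots:y_q]$ be the
coordinates of $x$ with respect to this frame at $f(x)$. The map
\[
x\longmapsto \big(f(x),\,y_1/y_0,\dots,y_n/y_0\big)\in U\times\C^n
\]
sends $u(b)$ to $(b,0)$ and is locally biholomorphic there. By~(C) applied to
$u(\overline{U'})$, it has an inverse on $U'\times\delta\D$ for some $\delta>0$.
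Rescale the second factor.
\end{proof}

\subsection{Lifting along circles}

\begin{lem}
\label{lemlift}
Let $t\in k$ be nonconstant and have no critical point on $S=\{|t|=1\}$. Let $V$
be an open neighborhood of $S\times\{0\}$ in $B\times\C^{2n}$, and let
$(p,g):Y\to V\times\C^d$ be a locally biholomorphic map of complex manifolds. If
the fibers of $p$ are nonempty and connected, then $p$ has a holomorphic section
over a neighborhood of $S\times\{0\}$.
\end{lem}

\begin{proof}
We first find a continuous section $\gamma$ of the real submersion
$Y_S:=p^{-1}(S\times\{0\})\to S$. Cut $S$ into finitely many closed arcs, each
having a neighborhood over which a section exists. Let $b$ be the common endpoint
of two arcs. The values at $b$ of the two sections lie in a connected, relatively
compact, open subset $O$ of the fiber. Lift a nowhere vanishing vector field from
$S$ to $Y_S$. Its flow identifies a neighborhood of $O$ in $Y_S$ with
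$I\times O$, for a small interval $I\subset S$ around~$b$. After shrinking $I$,
both sections map $I$ into $I\times O$, and we can pass from one to the other
above $I$ by following a path in~$O$. Doing this at each endpoint
produces~$\gamma$.

By~(C) applied to $\gamma(S)$, the map $(p,g)$ has a holomorphic inverse $\iota$
on an open set containing the points $(b,0,g(\gamma(b)))$ for $b\in S$. Each
component of $S$ is the unit circle of an annulus whose coordinate is a root
of~$t$. Since Laurent polynomials are dense in the continuous functions on the
unit circle, we can approximate $g\circ\gamma$ uniformly on $S$ by a
$\C^d$-valued function $\alpha$ that is holomorphic near~$S$. If the
approximation is close enough, then $(b,x)\mapsto\iota(b,x,\alpha(b))$ is defined
near $S\times\{0\}$, and it is a section of~$p$.
\end{proof}

\subsection{Gluing}

From now on, the index $i$ ranges over $\{0,\infty\}\subset\P^1$, and points of
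$\D^2$ are written $x=(x_0,x_\infty)$.

\begin{prop}
\label{propglue}
Let $t\in k$ be nonconstant and let $K\subset\{|t|<1\}$ be compact. Let $U_0$,
$U_\infty$ and $U\subset U_0\cap U_\infty$ be open neighborhoods in $B$ of
$\{|t|\leq1\}$, $\{|t|\geq 1\}$ and $\{|t|=1\}$ respectively. Let
\[
\theta_i:U_i\times\D\to\kX\qquad\text{and}\qquad\Phi:U\times\D^2\times\P^1\to\kX
\]
be holomorphic maps over $B$. Assume that each $\theta_i$ is an open embedding on
$U\times\D$ and that $\Phi(b,x,i)=\theta_i(b,x_i)$ for all $(b,x)\in U\times\D^2$.
Then $f$ has an algebraic section that is given near $K$ by
$b\mapsto\theta_0(b,v(b))$, with $v$ holomorphic and $\D$-valued.
\end{prop}

\begin{proof}
Set $t_0=t$ and $t_\infty=1/t$. For $0<\rho<1$, the curve $B$ is covered by
\[
B_0=\{|t_0|<\rho\},\qquad A=\{\rho^2<|t|<\rho^{-2}\},\qquad
B_\infty=\{|t_\infty|<\rho\},
\]
and the only overlaps are $C_i=A\cap B_i=\{\rho^2<|t_i|<\rho\}$. Fix $\rho$ so
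close to $1$ that $K\subset B_0$ and $\overline{A}\subset U$.

Let us read $\Phi$ in the charts $\theta_i$. By compactness, there is an $\eta>0$
such that for $b\in\overline{A}$, $\|x\|\leq 1/2$ and $|\tau|\leq\eta$, one can
write
\begin{align*}
\Phi(b,x,\tau)&=\theta_0\big(b,\,x_0+\tau R_0(b,x,\tau)\big),\\
\Phi(b,x,1/\tau)&=\theta_\infty\big(b,\,x_\infty+\tau R_\infty(b,x,\tau)\big),
\end{align*}
where the $R_i$ are holomorphic near this compact set of triples $(b,x,\tau)$. On
this set, they are bounded by some constant $c$ and are $c$-Lipschitz in $x$.

For $W\subset B$ open, let $\sB(W)$ be the Banach space of bounded holomorphic
maps $W\to\C^n$. Let $N$ be an integer with $\rho^N\leq\eta$. It suffices to find
$v_i\in\sB(B_i)$ and $w=(w_0,w_\infty)\in\sB(A)^2$, all of norm at most $1/2$,
such that
\begin{equation}
\label{eqglue}
v_i(b)-w_i(b)=t_i(b)^N R_i\big(b,w(b),t_i(b)^N\big)
\qquad\text{for } b\in C_i,\ i\in\{0,\infty\}.
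\end{equation}
Indeed, the sections $\theta_i(b,v_i(b))$ over $B_i$ and $\Phi(b,w(b),t(b)^N)$
over $A$ then agree on the overlaps. They define a holomorphic section over all
of $B$, which is algebraic by Chow's theorem.

Write \eqref{eqglue} as $\Lambda\xi=G(\xi)$, where $\xi=(v_i,w_i)_i$ and
\[
\Lambda:\prod_i\big(\sB(B_i)\times\sB(A)\big)\to\prod_i\sB(C_i),\qquad
\Lambda\xi=(v_i-w_i)_i.
\]
On the ball $\|\xi\|\leq1/2$, the map $G$ is bounded by $c\rho^N$ and is
$c\rho^N$-Lipschitz.

The bounded linear map $\Lambda$ does not depend on $N$, and we claim that it is
surjective. Take $y\in\sB(C_i)$. The open Riemann surface $\{t_i\neq\infty\}$ is
the union of $B_i$ and $A_i=\{\rho^2<|t_i|<\infty\}$, which meet in $C_i$.
By~(A), we have $y=v_i-w_i$ on $C_i$, with $v_i$ holomorphic on $B_i$ and $w_i$
holomorphic on $A_i\supset A$. Fix $\rho'$ with $\rho^2<\rho'<\rho$. By
compactness, $v_i$ is bounded on $\{|t_i|\leq\rho'\}$ and $w_i$ is bounded on
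$\{\rho'\leq|t_i|\leq\rho^{-2}\}$. The equality $y=v_i-w_i$ then bounds $v_i$ on
the rest of $B_i$ and $w_i$ on the rest of~$A$. This proves the claim.

By the open mapping theorem, there is a constant $\kappa$ such that every $y$ in
the target of $\Lambda$ has a preimage of norm at most $\kappa\|y\|$. Take $N$ so
large that $\kappa c\rho^N\leq1/3$. Starting from $\xi^{(0)}=0$, choose
$\xi^{(j+1)}$ such that
\[
\Lambda\xi^{(j+1)}=G(\xi^{(j)})\qquad\text{and}\qquad
\|\xi^{(j+1)}-\xi^{(j)}\|\leq\kappa\,\|G(\xi^{(j)})-\Lambda\xi^{(j)}\|.
\]
The last expression is at most $1/3$ if $j=0$. If $j\geq1$, it equals
$\kappa\|G(\xi^{(j)})-G(\xi^{(j-1)})\|$, which is at most
$\|\xi^{(j)}-\xi^{(j-1)}\|/3$. By induction,
$\|\xi^{(j+1)}-\xi^{(j)}\|\leq3^{-j-1}$. The sequence therefore stays in the ball
$\|\xi\|\leq1/2$ and converges to a solution of~\eqref{eqglue}.
\end{proof}

\section{Proof of the approximation theorems}
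\label{secproof}

\begin{proof}[Proof of Theorem~\ref{thmain}]
Let $(H,\varphi)$ be a connecting family on $X$ and let $f:\kX\to B$ be any model
of~$X$. Since $H$ dominates $X^2$, the variety $X$ is geometrically irreducible
and rationally connected. By \cite[Theorem~1.1]{GHS}, a proper morphism onto a
smooth complex curve whose general fiber is rationally connected has a section.
Fix an algebraic section $s$ of~$f$.

Let $\Omega$, $u$, $b_1,\dots,b_m$ and $r$ be as in Question~\ref{quest}. Fix a
distance on $\kX$, a compact set $K\subset\Omega$ containing the $b_j$, and
$\varepsilon>0$. Call a holomorphic section defined near $K$ \emph{admissible} if
it is $\varepsilon$-close to $u$ on $K$ and its $r$-jets at the $b_j$ are those
of~$u$. We have to find an admissible algebraic section. We can take $s$ if $K$
is empty, and $u$ if $\Omega=B$. Assume therefore that $K\neq\varnothing$ and
$\Omega\neq B$.

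\begin{Step}
Spreading out the connecting family.
\end{Step}

Let $B^\circ\subset B$ be a dense Zariski open set over which $f$ is smooth with
connected fibers. After shrinking $B^\circ$, we can extend $H$ to an integral
variety $\kH$ over $B^\circ$, and $\varphi$ to a $B$-morphism
$\varphi:\kH\times\P^1\to\kX$. Set
\[
e=(\varphi(\cdot,0),\varphi(\cdot,\infty)):\kH\to\kX\times_B\kX.
\]
Let $g=(g_1,\dots,g_d)$ be a transcendence basis of $k(H)$ over $k(X^2)$.
Shrinking $\kH$, we may assume that $g$ is regular and that
$(e,g):\kH\to(\kX\times_B\kX)\times\C^d$ is \'etale. The generic fiber of $e$ is
still geometrically irreducible. By \cite[Th\'eor\`eme~9.7.7]{EGA}, there is a
nonempty Zariski open set $\kV\subset\kX\times_B\kX$, lying over $B^\circ$, above
which the fibers of $e$ are nonempty and irreducible, and hence connected.

\begin{Step}
Cutting the curve and choosing coordinates on both sides.
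\end{Step}

Let $U_0$ be an open neighborhood of $K$ that is relatively compact in $\Omega$.
The compact sets $K$ and $B\setminus U_0$ are disjoint and nonempty, so they do
not cover~$B$. Applying~(B) to the function equal to $0$ near the first and to
$3$ near the second, we obtain $t\in k$ with $|t|<1/2$ on $K$ and $|t|>2$ on
$B\setminus U_0$. Set
\[
U_\infty=\{|t|>1/2\}\qquad\text{and}\qquad Q=\{1/2<|t|<2\}\subset U_0\cap U_\infty.
\]
Lemma~\ref{lemchart}, applied to $u$ and to $s|_{\{t\neq0\}}$, yields open
embeddings $\theta_i:U_i\times\D\to\kX$ over $B$ with $\theta_0(b,0)=u(b)$ and
$\theta_\infty(b,0)=s(b)$.

By~(A), there is a holomorphic function $h$ on $\Omega$ with divisor
$(r+1)\sum_j b_j$. It is bounded on $U_0$ and does not vanish on $Q$. Multiply
$h$ by a sufficiently small positive constant, and replace $\theta_0(b,x_0)$ with
$\theta_0(b,h(b)x_0)$. The following two properties now hold.
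\begin{enumerate}[(a)]
\item For every $\D$-valued holomorphic map $v$ defined near $K$, the section
$b\mapsto\theta_0(b,v(b))$ is admissible.
\item Both $\theta_0$ and $\theta_\infty$ are open embeddings on $Q\times\D$.
\end{enumerate}
This is all that we retain about the $\theta_i$. Both properties survive the
replacement of $\theta_i(b,x_i)$ with $\theta_i(b,a_i+\delta x_i)$, for
$a\in\D^2$ and small $\delta>0$. We call this operation \emph{recentering at~$a$}.

\begin{Step}
Putting the circles in general position.
\end{Step}

Define $\Theta:Q\times\D^2\to\kX\times_B\kX$ by
$\Theta(b,x)=(\theta_0(b,x_0),\theta_\infty(b,x_\infty))$. For all but finitely
many $b\in Q$, the set $\kV$ meets $f^{-1}(b)^2$ in a dense open subset, so that
$\{a\in\D^2:\Theta(b,a)\in\kV\}$ is open and dense in $\D^2$, by~(b). Pick one such
$b$ in each connected component of $Q$; there are at most $\deg(t)$ components.
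Choose $a$ in the intersection of the corresponding dense open sets, and recenter
at~$a$.

The analytic subset $\{b\in Q:\Theta(b,0)\notin\kV\}$ of $Q$ now contains no
component of~$Q$, so it is countable. We can thus choose $\lambda$ with
$1/2<\lambda<2$ such that $S=\{|t|=\lambda\}$ avoids both this subset and the
critical points of $t$. Replace $t$ with $t/\lambda$, leaving the sets $U_0$,
$U_\infty$, $Q$ and $S$ unchanged. Then $S=\{|t|=1\}\subset Q$ and
\[
K\subset\{|t|<1\},\quad\{|t|\leq1\}\subset U_0,\quad\{|t|\geq1\}\subset U_\infty,
\quad\Theta(S\times\{0\})\subset\kV.
\]

\begin{Step}
Joining the two sides by rational curves and gluing.
\end{Step}

Apply Lemma~\ref{lemlift} to $V=\Theta^{-1}(\kV)$, to the pull-back $p:Y\to V$ of
$e$ by $\Theta$, and to the map $Y\to\C^d$ induced by $g$. After recentering at
$0$, we obtain an open neighborhood $U\subset Q$ of $S$ and a holomorphic map
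$\Psi:U\times\D^2\to\kH$ with $e\circ\Psi=\Theta$. The map
$\Phi(b,x,\tau)=\varphi(\Psi(b,x),\tau)$ lies over $B$ and satisfies
$\Phi(b,x,i)=\theta_i(b,x_i)$. In view of~(b), Proposition~\ref{propglue}
applies. By~(a), the algebraic section that it provides is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thBW}]
Combine Lemma~\ref{lemfamily} and Theorem~\ref{thmain}.
\end{proof}

For Corollary~\ref{corRC}, we need one more result \cite[Theorem~3]{Kollar}.
Recall that a morphism $\P^1\to X$ is \emph{very free} if it pulls $T_X$ back to
an ample bundle.

\begin{thm}[Koll\'ar]
\label{thKollar}
Let $X$ be a smooth projective rationally connected variety over a field $L$ of
characteristic $0$, and let $x\in X(L)$. There are a smooth geometrically
irreducible $L$-variety $W$ and a family of very free curves
$F:W\times\P^1\to X$ with $F(\cdot,0)=x$ that have the following properties.
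\begin{enumerate}[\rm(i)]
\item The morphism $F(\cdot,\infty):W\to X$ is smooth.
\item For every Zariski open set $X^0\subset X_{\oL}$ containing $x$, every
connected finite \'etale cover of $X^0$ remains connected after pull-back to
$F_{\oL}^{-1}(X^0)$.
\end{enumerate}
\end{thm}

The passage from one marked point to two follows the method of~\cite{KS}.

\begin{proof}[Proof of Corollary~\ref{corRC}]
We may assume that $\dim(X)\geq1$. By Theorem~\ref{thmain}, it suffices to verify
the hypothesis of Lemma~\ref{lemfamily}. Set $L=k(X^2)$, let $(x,y)\in X(L)^2$ be
the generic point of $X^2$, and let $L'=k(y)\subset L$.

Let $(W,F)$ and $(W',F')$ be given by Theorem~\ref{thKollar}, applied
respectively to $x$ over $L$ and to $y$ over $L'$. After shrinking $W'$, the
smooth morphism $F'(\cdot,\infty)$ factors as $W'\to Z\to X^0$, where $X^0$ is a
dense Zariski open subset of $X_{L'}$, the second map is finite \'etale, and the
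first is smooth and surjective with geometrically irreducible fibers
\cite[Lemma~9]{Kollar}. The variety $Z$ is geometrically irreducible because $W'$
is. Since $x$ is the generic point of $X_{L'}$, it lies in $X^0(L)$. By~(ii), the
smooth $L$-variety $(W\times\P^1)\times_{X_L}Z_L$ is geometrically irreducible.
Hence so is
\[
T=\big(W\times(\P^1\setminus\{0\})\big)\times_{X_L}W'_L.
\]

The variety $T$ parametrizes stable maps $\mu:\Gamma\to X$ made of two very free
curves meeting at a node, each with one marked point, where the marked points
$p_1$ and $p_2$ are sent to $x$ and~$y$. The bundle $\mu^*T_X(-p_1-p_2)$ is
globally generated on each component of~$\Gamma$, so its $H^1$ on $\Gamma$
vanishes. Consequently, the stack of stable maps sending the marked points to $x$
and $y$ is smooth at $\mu$, and a general deformation of $\mu$ in it has smooth
domain (see \cite[Theorem~42]{AK}).

It follows that exactly one irreducible component of the geometric generic fiber
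of $\ev:\oM_{0,2}(X)\to X^2$ contains the image of $T_{\oL}$, and that this
component contains maps with smooth domain. By uniqueness, it is stable under
$\mathrm{Gal}(\oL/L)$. It is therefore the geometric generic fiber of an
irreducible component $M$ of $\oM_{0,2}(X)$, and Lemma~\ref{lemfamily} applies
to~$M$.
\end{proof}

\end{document}
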